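\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An elementary route to the fiscal limits of efficient trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efficient trade among privately informed agents has to be subsidized. Le, H\"am\"al\"ainen and Barilla (2026) show that the smallest budget covering the subsidy in every state is determined by an adversarial problem over joint type distributions. We give an elementary proof of this duality. The designer repeatedly raises the charges at the profile where the deficit is currently largest. Expanding one square shows that the empirical distributions of these profiles approach the adversary's optimum. No separation, minimax or linear programming theorem is used, and the construction yields asymptotically optimal polynomial charges. We also obtain their large-market deficit bound directly, by rounding up a single monomial.

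\medskip\noindent\textbf{JEL-codes:} D82, D47, C61
\end{abstract}

\maketitle

\section{Introduction}

A market maker who wants efficient trade among privately informed agents must expect to lose money \citep{MS}. The expected loss is not the only concern, because the budget must also cover the worst realization. \citet{LHB}, henceforth LHB, determine the smallest such budget under dominant-strategy incentives and interim participation. Their main result expresses it through the largest expected surplus that an adversary can produce by correlating types, when the correlation must disappear as soon as any one agent is removed.

In this paper, we prove that result by letting the designer learn from bad outcomes. She finds the profile with the largest deficit, adds a mean-zero surcharge aimed at it, and repeats. Every mechanism she tries is admissible, so the largest deficit never falls below the optimal ceiling. Adding up these inequalities is the entire argument. Their sum shows at once that the recorded profiles almost have the required marginals and that they almost achieve the required value.

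The proof relies on two textbook facts, Helly's selection theorem and the Weierstrass approximation theorem. It needs no convex analysis, not even in finite dimensions, and it is constructive up to the extraction of one subsequence. It also treats polynomial, continuous and integrable charges together, so no argument is needed to pass between these classes.

LHB have two further theorems. One builds optimal charges from optimal potentials. The other, their main result on thick markets, bounds the gap between the optimal ceiling and the mean deficit. We give short direct proofs of both. All three theorems carry the same numbers here as in LHB, and no result of that paper is assumed.

\subsection*{Related Literature}
LHB prove their duality by convex perturbation: they check a qualification condition on a space of continuous functions, identify its dual with a space of measures, and compute a Legendre transform. The underlying transport duality is due to \citet{GKZ19}, who use the Fenchel--Rockafellar theorem. \citet{GKZ22} extend it through the work of \citet{Zaev}, which combines Kantorovich duality with a minimax theorem.

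The shortest earlier route we know applies the Hahn--Banach theorem to a sublinear value function and represents the resulting functional by a measure; see \citet{Edwards} for classical transport and \citet{GM} for a problem with linear constraints. It adapts to the present setting and is about as long on the page as our proof. The difference lies in what stands behind it. Here Helly's theorem supplies the measure, and the expansion of a square does the work of Hahn--Banach. The closest elementary approach is that of \citet{KMS}, who treat capacity-constrained transport with a quadratic penalty. They must solve a penalized problem over couplings and derive its Euler--Lagrange conditions. A quadratic term appears in our inequality too, but we solve no auxiliary problem over couplings.

The iteration itself is borrowed from learning theory. Tracking the squared norm of a running sum is the device behind approachability \citep{Blackwell}, perceptron convergence \citep{Novikoff} and online gradient descent \citep{Zinkevich}. Choosing points greedily to match moments is known as herding \citep{Welling}, and \citet{FS} use a learning rule to prove the finite minimax theorem. Our contribution is to observe that this device proves the duality of LHB directly on the continuum of types.

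For thick markets, we keep two ideas of LHB: integrating over prices, and removing the top term of a multilinear expansion. We dispense with their binary linear programs, their parity analysis, and their description of binary couplings, which also appears in \citet{NRT}.

\section{Model}

\subsection{Environment}
There are $n\ge1$ buyers with unit demand and $m\ge1$ sellers with unit supply. Write $N=n+m$. The type $\theta_a\in[0,1]$ of agent $a$ is a value for a buyer and a cost $c_a$ for a seller. Types are independent, and each has a density and support $[0,1]$. We denote their joint law by $\mu$ and expectation under $\mu$ by $\E$.

A mechanism assigns to each reported profile a net purchase $q_a$ and a payment $T_a$ for each agent. Here $q_a\in[0,1]$ for buyers, $q_a\in[-1,0]$ for sellers, and $\sum_a q_a\le0$. Payments are Borel and $\mu$-integrable. Agent $a$ earns $\theta_aq_a-T_a$, and the deficit is $-\sum_aT_a$.

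Let $W(\theta)$ be the largest feasible value of $\sum_a\theta_aq_a$. Since the $m$ units are best held by the $m$ highest types,
\begin{equation}\label{eq:W}
W(\theta)=\text{(sum of the $m$ largest types)}-\sum_{\text{sellers }j}c_j .
\end{equation}
Thus $W$ is continuous, nondecreasing in values and nonincreasing in costs. When $a$ is a buyer with value $0$ or a seller with cost $1$, it equals the welfare $W_{-a}$ of the market without $a$. Put $\overline W_{-a}=\E[W_{-a}]$.

\subsection{The designer's objective}
A mechanism is \emph{admissible} if its allocation attains $W$ at every profile, truthful reporting is a dominant strategy, and every type has a nonnegative interim payoff. Its \emph{ceiling} is the supremum of its deficit over $[0,1]^N$. Let $\delta^\star$ be the infimum of the ceilings of admissible mechanisms.

\subsection{Reduction to participation charges}
The following reduction is standard \citep{GL,Holmstrom}. Its proof, like all the others, is in the Appendix.

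\begin{lemma}\label{lem:charges}
An efficient mechanism is admissible if and only if $T_a=\theta_aq_a-W+h_a(\theta_{-a})$ for integrable charges satisfying $\E[h_a]\le\overline W_{-a}$ for all $a$. Its deficit is then $(N-1)W-\sum_ah_a$.
\end{lemma}

We call such charges admissible. The flat charges $h_a\equiv\overline W_{-a}$ have deficit
\[
D=(N-1)W-\sum_a\overline W_{-a}.
\]
All charges with $\E[h_a]=\overline W_{-a}$, including the VCG charges $h_a=W_{-a}$, share the mean deficit $\bar\delta=\E[D]$.

\section{The deficit guarantee and its dual}

\subsection{Duality}
Let $\Lambda$ be the set of Borel probability measures on $[0,1]^N$ under which, for every $a$, the profile $\theta_{-a}$ has the same law as under $\mu$.

\begin{theorem}[Strong duality]\label{thm:duality}
The optimal ceiling is
\[
\delta^\star=\max_{\lambda\in\Lambda}\E_\lambda[D]
=(n+m-1)\max_{\lambda\in\Lambda}\E_\lambda[W]-\sum_a\overline W_{-a}.
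\]
The maximum is attained, and $\delta^\star$ is unchanged if charges are required to be polynomials.
\end{theorem}

The intuition is as follows. Let $\Psi$ be a vector of mean-zero statistics, each of which ignores some agent. The designer can collect any linear combination of them without affecting incentives or participation. After each worst-case profile $\theta^t$, she adds a small multiple of $\Psi(\theta^t)\cdot\Psi$ to the charges. If the worst cases kept leaning in one direction, these surcharges would eventually collect large sums at them. This cannot happen, because $D$ is bounded and the deficit at a worst case is at least $\delta^\star$. The worst cases must therefore balance out, and balance in all such statistics is exactly membership in $\Lambda$.

\subsection{Optimal mechanisms}
A \emph{cover} is a family of integrable Borel potentials $\phi_a(\theta_{-a})$ with $\sum_a\phi_a\ge W$ everywhere. Its \emph{cost} is $\sum_a\E[\phi_a]$. Minimizing this cost is the welfare imputation problem of LHB.

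\begin{theorem}[Charges from potentials]\label{thm:cover}
For any cover, the charges $h_a=\overline W_{-a}+(N-1)(\phi_a-\E[\phi_a])$ are admissible, and their ceiling is at most
\begin{equation}\label{eq:cover}
\bar\delta+(N-1)\Bigl(\sum_a\E[\phi_a]-\E[W]\Bigr).
\end{equation}
If the cover has least cost, among all covers or among continuous ones, their ceiling is $\delta^\star$.
\end{theorem}

\section{Thick markets}

How far must the ceiling lie above the mean? Let $\mathcal E^\star=\delta^\star-\bar\delta$ be the deficit excess. For a price $p$, let
\[
r_a(p)=\min\{\Pr(\theta_a\le p),\Pr(\theta_a>p)\}
\]
be the probability that agent $a$ falls on the less likely side of $p$.

\begin{theorem}[Deficit excess]\label{thm:excess}
With $C=\binom{N-2}{m-1}$,
\begin{equation}\label{eq:excess}
0\le\mathcal E^\star\le(N-1)\,C\int_0^1\min_a\prod_{b\ne a}r_b(p)\dd p .
\end{equation}
In particular, let $m=n$, and let values have law $F$ and costs have law $G$, with densities $f$ and $g$. Put $\beta=\min\{F,1-F\}$ and $\sigma=\min\{G,1-G\}$. Then
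\begin{equation}\label{eq:iid}
0\le\mathcal E^\star\le(2n-1)\binom{2n-2}{n-1}\int_0^1(\beta\sigma)^{n-1}\min\{\beta,\sigma\}\dd p,
\end{equation}
and the following rates hold.
\begin{enumerate}
\item[i.] If $F$ and $G$ have distinct medians, then $\nu=4\max_p\beta(p)\sigma(p)<1$ and $\mathcal E^\star\le(n-\frac12)\nu^{n-1}$.
\item[ii.] If $\alpha=\min\{\inf f,\inf g\}>0$, then, whether or not the medians coincide,
\[
\mathcal E^\star\le\frac1{\alpha4^n}\Bigl(2-\frac1n\Bigr)\binom{2n-2}{n-1}=O(n^{-1/2}).
\]
\end{enumerate}
\end{theorem}

At a fixed price, welfare is a polynomial in the indicators that agents fall on their less likely sides. Potentials can reproduce every monomial except the one that involves all agents. We round that monomial up by replacing one indicator with a constant. This costs nothing unless all the other agents are on their less likely sides.

\section{Concluding remarks}

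The proof of Theorem~\ref{thm:duality} uses only the continuity of $W$ and the form of the problem in Lemma~\ref{lem:charges}. The bounds $\overline W_{-a}$ may be any constants. It therefore also proves the duality formulas that LHB state for ex ante participation, partnership dissolution and public goods. Whether the infimum $\delta^\star$ is always attained by bounded charges is a separate question, which LHB leave open and which we do not address.

\appendix
\section{Proofs}

We use two classical facts about the cube $[0,1]^N$.
\begin{itemize}
\item \emph{Helly.} Every sequence of Borel probability measures has a subsequence that converges weakly to a Borel probability measure, meaning that the integrals of all continuous functions converge \citep[Section 29]{Billingsley}.
\item \emph{Weierstrass.} Polynomials are uniformly dense in the continuous functions. Hence two probability measures on a cube that have the same moments are equal.
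\end{itemize}

\subsection{Proof of Lemma~\ref{lem:charges}}
Take an efficient truthful mechanism. Fix $\theta_{-a}$, and let $U(x)$ be the truthful payoff of agent $a$ with type $x$. For $x<x'$, truthfulness gives
\[
(x'-x)\,q_a(x)\le U(x')-U(x)\le(x'-x)\,q_a(x').
\]
Efficiency gives the same inequalities with $W$ in place of $U$. So $h_a=W-U$ satisfies
\[
|h_a(x')-h_a(x)|\le(x'-x)\bigl(q_a(x')-q_a(x)\bigr).
\]
Summing over $L$ equal steps from $x$ to $x'$ bounds the change in $h_a$ by $1/L$, for every $L$. Thus $h_a$ does not depend on $\theta_a$, and $T_a$ has the stated form. Conversely, with such payments, agent $a$ earns the true surplus of the chosen allocation minus $h_a$, so truthful reporting is optimal.

The interim payoff $\E[W\mid\theta_a]-\E[h_a]$ is smallest at value $0$ or cost $1$, where it equals $\overline W_{-a}-\E[h_a]$. This gives the participation condition. Summing the payments gives the deficit. \hfill$\square$

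\subsection{Proof of Theorem~\ref{thm:duality}}
\emph{Weak duality.} Let $\lambda\in\Lambda$. Admissible charges are $\lambda$-integrable and satisfy $\E_\lambda[h_a]=\E[h_a]\le\overline W_{-a}$. Their deficit therefore has $\lambda$-mean at least $\E_\lambda[D]$. Hence
\begin{equation}\label{eq:weak}
\delta^\star\ge\E_\lambda[D]\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
Since $\mu\in\Lambda$, this shows in particular that $\delta^\star\ge\bar\delta>-\infty$.

\smallskip\noindent\emph{The iteration.} List as $\psi_1,\psi_2,\dots$ the functions $u-\E[u]$, where $u$ runs over the monomials in $\theta_1,\dots,\theta_N$ that omit at least one variable. Then $|\psi_\ell|\le1$. By Weierstrass, a probability measure belongs to $\Lambda$ if every $\psi_\ell$ has mean zero under it.

Fix $k$ and let $\Psi=(\psi_1,\dots,\psi_k)$. For every $w\in\mathbb R^k$, the function $D-w\cdot\Psi$ is the deficit of admissible polynomial charges: start from the flat charges, and add $w_\ell\psi_\ell$ to the charge of an agent whom $\psi_\ell$ omits. For $t=1,\dots,k^3$ in turn, choose a profile $\theta^t$ that maximizes the continuous function
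\[
\theta\longmapsto D(\theta)-\frac2{k^2}\sum_{s<t}\Psi(\theta^s)\cdot\Psi(\theta).
\]
Let $\delta_k$ be the smallest of these $k^3$ maxima. It is the ceiling of admissible polynomial charges, so $\delta_k\ge\delta^\star$. Let $\lambda_k$ be the empirical distribution of $\theta^1,\dots,\theta^{k^3}$. Averaging over $t$,
\begin{align}
\E_{\lambda_k}[D]
&\ge\delta_k+\frac2{k^5}\sum_{s<t}\Psi(\theta^s)\cdot\Psi(\theta^t)\notag\\
&=\delta_k+\frac1{k^5}\Bigl(\Bigl|\sum_t\Psi(\theta^t)\Bigr|^2-\sum_t|\Psi(\theta^t)|^2\Bigr)
\;\ge\;\delta_k+k\,\bigl|\E_{\lambda_k}[\Psi]\bigr|^2-\frac1k,\label{eq:key}
\end{align}
where the last step uses $|\Psi|^2\le k$.

\smallskip\noindent\emph{The limit.} By Helly, $\lambda_k\to\lambda^\star$ weakly along a subsequence. For $\ell\le k$, inequality \eqref{eq:key} gives
\[
\E_{\lambda_k}[\psi_\ell]^2\le\frac{\max D-\delta^\star+1}{k}.
\]
So $\E_{\lambda^\star}[\psi_\ell]=0$ for every $\ell$, and $\lambda^\star\in\Lambda$. By \eqref{eq:key} and \eqref{eq:weak}, along the same subsequence,
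\[
\delta^\star\le\limsup_k\delta_k\le\E_{\lambda^\star}[D]\le\delta^\star .
\]
Thus $\lambda^\star$ attains the maximum, the maximum equals $\delta^\star$, and polynomial charges have ceilings arbitrarily close to $\delta^\star$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:cover}}
The charges have means $\overline W_{-a}$, so they are admissible. Their deficit equals \eqref{eq:cover} minus $(N-1)(\sum_a\phi_a-W)$, which is nonnegative.

Conversely, if admissible charges $h'_a$ have a finite ceiling $\delta$, then $\phi'_a=(h'_a+\delta/N)/(N-1)$ is a cover for which \eqref{eq:cover} is at most $\delta$. So for a cover of least cost, \eqref{eq:cover} is at most $\delta^\star$. If cost is minimized among continuous covers only, take the $h'_a$ to be polynomials, as Theorem~\ref{thm:duality} allows. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:excess}}
The lower bound is \eqref{eq:weak} with $\lambda=\mu$. The upper bound uses only \eqref{eq:cover} and does not need strong duality.

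\smallskip\noindent\emph{The top monomial.} Let $z_a=\mathbf 1\{\theta_a>p\}$ and $u(x)=\min\{x,m\}$. By \eqref{eq:W},
\begin{equation}\label{eq:layers}
W=\int_0^1u(z_1+\dots+z_N)\dd p-\sum_{\text{sellers }j}c_j .
\end{equation}
Write the integrand as a multilinear polynomial on $\{0,1\}^N$. The coefficient of $z_1\cdots z_N$ is found by differencing once in each variable, so it is the forward difference $\Delta^Nu(0)$. On the integers, $\Delta^2u$ equals $-1$ at $m-1$ and vanishes elsewhere. Hence
\begin{equation}\label{eq:top}
\Delta^Nu(0)=\sum_{x=0}^{N-2}(-1)^{N-2-x}\binom{N-2}{x}\Delta^2u(x)=(-1)^nC .
\end{equation}

\smallskip\noindent\emph{Rounding up.} Fix $p$. Let $y_b$ be whichever of $z_b$ and $1-z_b$ has mean $r_b(p)$, taking $z_b$ in a tie. In these variables the top term is $\pm C\,y_1\cdots y_N$. Let $a$ be the first agent who minimizes $\prod_{b\ne a}r_b(p)$. In the top term only, replace $y_a$ by $1$ if the sign is positive and by $0$ if it is negative. Every monomial of the resulting polynomial $P_p$ omits some agent, and
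\[
0\le P_p-u(z_1+\dots+z_N)\le C\prod_{b\ne a}y_b .
\]
The choices made take finitely many values and are determined by comparing continuous functions of $p$. So the coefficients of $P_p$ are bounded Borel functions of $p$. By \eqref{eq:layers}, the terms of $\int_0^1P_p\dd p-\sum_jc_j$, grouped by an omitted agent, form a cover. By independence, its cost is at most
\[
\E[W]+C\int_0^1\min_a\prod_{b\ne a}r_b(p)\dd p .
\]
Now \eqref{eq:cover} gives \eqref{eq:excess}. Setting $r_b=\beta$ for buyers and $r_b=\sigma$ for sellers gives \eqref{eq:iid}.

\smallskip\noindent\emph{The rates.} (i) The continuous functions $\beta,\sigma\le\frac12$ equal $\frac12$ only at the respective medians, so $\nu<1$. The integrand in \eqref{eq:iid} is at most $\frac12(\nu/4)^{n-1}$, and $\binom{2n-2}{n-1}\le4^{n-1}$. This gives the bound.

(ii) The integrand is at most $(\beta\sigma)^{n-1/2}\le\frac12(\beta^{2n-1}+\sigma^{2n-1})$. Substituting $x=F(p)$,
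\[
\int_0^1\beta^{2n-1}\dd p\le\frac1\alpha\int_0^1\min\{x,1-x\}^{2n-1}\dd x=\frac1{\alpha n4^n},
\]
and likewise for $\sigma$. This gives the bound, and Stirling's formula gives its order. \hfill$\square$

\begin{remark}
Since $\int_0^1z_1\cdots z_N\dd p=\min_a\theta_a$, equations \eqref{eq:layers} and \eqref{eq:top} show that $W$ equals $(-1)^nC\min_a\theta_a$ plus functions that each omit an agent. This is an inclusion-exclusion identity of a kind familiar from order statistics \citep[see][]{MM}. Together with Theorem~\ref{thm:duality}, it gives
\[
\mathcal E^\star=(N-1)\,C\,\max_{\lambda\in\Lambda}\;(-1)^n\Bigl(\E_\lambda\bigl[\min_a\theta_a\bigr]-\E\bigl[\min_a\theta_a\bigr]\Bigr).
\]
The reduction to a single expected extreme type, which LHB use for two buyers and one seller, is therefore available in every market.
\end{remark}

\end{document}
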